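\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\argmax}{\operatorname*{argmax}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gm}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[]{Convex bodies capturing many lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice point counting, optimal stretching, limit shapes, convex bodies.}
\subjclass[2010]{11P21, 52C07 (primary) and 11J71, 52C05 (secondary)}

\begin{abstract}
Stretch a convex body along the coordinate axes, keeping its volume fixed, so
that it contains as many points of $\Z_{>0}^n$ as possible. Marshall and
Steinerberger proved that for the right triangle infinitely many stretches are
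optimal for arbitrarily large areas. We determine, in every dimension and without
any smoothness assumption, which bodies share this property. For a body that is
symmetric in the coordinate hyperplanes and has no facet parallel to an axis, the
limit set is infinite if and only if there is exactly one facet in the positive
orthant and this facet is centrally symmetric about the point where
$x_1\cdots x_n$ is largest. In particular, the triangle is the only such polytope.
An infinite limit set has $\asymp Q^{(n+1)/2}$ elements of height at most $Q$,
and in the plane its Minkowski dimension is exactly $3/4$. For the triangle it
consists of the reduced slopes $p/q$ with $|\sqrt p-\sqrt q|<1$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
Antunes \& Freitas \cite{AF} asked which rectangle of unit area minimizes the
$k$-th Dirichlet eigenvalue. This amounts to asking which axis-parallel ellipse of
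a given area contains the most points of $\Z_{>0}^2$, and they showed that the
optimal ellipses become round as the area grows. Laugesen \& Liu \cite{LL} and
Ariturk \& Laugesen \cite{AL} found the same behavior for large classes of concave
and convex curves: the optimal stretch tends to the \emph{balanced} one, for which
the two intercepts agree. In higher dimensions this was proved for ellipsoids by
van den Berg \& Gittins \cite{BG} and Gittins \& Larson \cite{GL}, for smooth
bodies of positive Gauss curvature by Marshall \cite{M}, and for bodies of finite
type by Guo \& Wang \cite{GW} and Guo \& Jiang \cite{GJ}.

All of these results use curvature. Laugesen \& Liu conjectured that a straight
line behaves differently, and Marshall \& Steinerberger confirmed this. Let
$$
\Lambda=\left\{p/q:\ p,q\in\Z_{>0}\text{ coprime},\ |\sqrt p-\sqrt q|<1\right\}.
$$

\begin{theorem}[Marshall \& Steinerberger, \cite{MS}]
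Consider the triangles with vertices $(0,0)$, $(\alpha/\sqrt\beta,0)$ and
$(0,\alpha\sqrt\beta)$. There are infinitely many $\beta\in\Lambda$ each of which
maximizes the number of enclosed points of $\Z_{>0}^2$ for arbitrarily large $\alpha$.
\end{theorem}

They also showed that $\Lambda$ has Minkowski dimension at most $3/4$, and that
there are `bad' areas, at which no slope does appreciably better than an
irrational slope close to 1. The phenomenon disappears if the counting function
is replaced by a Riesz mean; see Larson \cite{La} for triangles and Leng, Lu, Tong
\& Zhu \cite{LLTZ} for first-order means in simplices.

\subsection{Flat pieces of the boundary}
Marshall \& Steinerberger \cite[\S 2.7]{MS} asked what happens for polygons, for
curves that contain a segment, and in higher dimensions. One might expect any flat
piece of the boundary to produce infinitely many optimal shapes. We show that
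this is false and give a necessary and sufficient condition, which is a symmetry
of the flat piece (see Figure \ref{fig}). A facet without this symmetry can be
tilted so that it gains more lattice points than it loses. Then there are no bad
volumes, and only finitely many shapes remain competitive.

\begin{figure}[h!]
\begin{tikzpicture}[scale=2.1]
\draw[thick] (0,0)--(1,0)--(0,1)--cycle;
\filldraw (0.5,0.5) circle (0.02);
\begin{scope}[xshift=1.5cm]
\draw[thick] (0,0)--(1,0) arc (0:15:1) -- (75:1) arc (75:90:1) -- cycle;
\filldraw (45:0.866) circle (0.02);
\end{scope}
\begin{scope}[xshift=3cm]
\draw[thick] (0,0)--(1,0) arc (0:45:1) -- (0,1) -- cycle;
\filldraw (45:1) circle (0.02);
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw[thick] (0,0)--(1,0)--(0.667,0.667)--(0,1)--cycle;
\filldraw (0.667,0.667) circle (0.02);
\end{scope}
\end{tikzpicture}
\caption{The dot marks the maximum of $x_1x_2$. The limit set is infinite for the
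first two bodies and finite for the last two.}\label{fig}
\end{figure}

\section{Main Results}
\subsection{The setting}
Let $n\ge2$. Products, quotients and exponentials of vectors are taken
coordinatewise, $x\cdot y$ is the scalar product, $\one=(1,\dots,1)$, and
$\gm{x}=(x_1\cdots x_n)^{1/n}$.

Let $\Omega$ be the part in $[0,\infty)^n$ of a compact convex set with nonempty
interior that is symmetric in each coordinate hyperplane. A \emph{facet} is an
$(n-1)$-dimensional face of $\Omega$ that does not lie in a coordinate hyperplane.
There may be infinitely many. We call $\Omega$ \emph{admissible} if no facet is
parallel to a coordinate axis. After a diagonal change of variables we may, and
always will, assume that each $\Omega_j=\Omega\cap\{x_j=0\}$ has
$(n-1)$-dimensional measure 1. In the plane the admissible bodies are then the
regions under the continuous, concave, strictly decreasing curves from $(0,1)$ to
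$(1,0)$. This is the setting of \cite{LL} without its curvature hypotheses.

A \emph{stretch} is a vector $s\in\R_{>0}^n$ with $\gm s=1$; the balanced stretch
is $\one$. We put
$$
N_s(\alpha)=\#\left\{m\in\Z_{>0}^n:\ sm\in\alpha\Omega\right\}
$$
and, following \cite{MS}, define the limit set and the extended limit set by
$$
S=\bigcap_{r>0}\bigcup_{\alpha>r}\argmax_sN_s(\alpha)
\qquad\text{and}\qquad
\tilde S=\bigcap_{r>0}\overline{\bigcup_{\alpha>r}\argmax_sN_s(\alpha)}.
$$
The problem of \cite{MS} is the case of the triangle $x_1+x_2\le1$, with the
slope $\beta$ corresponding to the stretch $(\sqrt\beta,1/\sqrt\beta)$.

\subsection{Bodies with an infinite limit set}
The product $x_1\cdots x_n$ attains its maximum on $\Omega$ at a unique point
$x^*$. We call a facet \emph{centered} if it is centrally symmetric about $x^*$.

\begin{thm}\label{thm:main}
For every admissible body $\Omega$ the following are equivalent.
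\begin{enumerate}
\item[(i)] $S$ is infinite.
\item[(ii)] $\tilde S$ is infinite.
\item[(iii)] $\Omega$ has exactly one facet, and this facet is centered.
\end{enumerate}
\end{thm}

Bodies satisfying (iii) exist in every dimension: take the positive part of the
unit ball, cut it by $x_1+\dots+x_n\le c$ with $\sqrt{n-1}\le c<\sqrt n$, and
rescale. A polytope with only one facet is a simplex, and that facet is centrally
symmetric only if it is a segment. This gives the following.

\begin{corollary}
The triangle is the only admissible polytope, in any dimension, whose limit set is infinite.
\end{corollary}

Admissibility cannot be dropped. The unit square has two facets, but
$N_s(\alpha)\le\alpha^2$ with equality when $\alpha/s_1$ and $\alpha/s_2$ are
integers, so $S$ contains every stretch with $s_1/s_2\in\mathbb Q$.

\subsection{The size of the limit set}
Suppose that $\Omega$ has one facet, with outer normal $a$. The stretched body
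$\Omega/s$ has a facet with normal $as$. If this is a multiple of a primitive vector
$p\in\Z_{>0}^n$, then we call $P(s)=\gm p$ the \emph{height} of $s$. Otherwise we
put $P(s)=\infty$.

\begin{thm}\label{thm:size}
Suppose that the admissible body $\Omega$ satisfies (iii). Then every element of
$\tilde S\setminus\{\one\}$ has finite height, $\one$ is the only accumulation
point of $\tilde S$, and for all large $Q$
$$
Q^{(n+1)/2}\lesssim\#\{s\in S:P(s)\le Q\}\le\#\{s\in\tilde S:P(s)\le Q\}\lesssim Q^{(n+1)/2}.
$$
If $n=2$, then $S$ and $\tilde S$ both have Minkowski dimension exactly $3/4$.
\end{thm}

\subsection{When bad volumes exist}
We renormalize the counting function by
$$
E_s(\alpha)=\frac{N_s(\alpha)-|\Omega|\alpha^n}{\alpha^{n-1}}+\frac n2
\qquad\text{and put}\qquad
\mu=\liminf_{\alpha\to\infty}\max_sE_s(\alpha).
$$
Generic stretches close to $\one$ show that $\mu\ge0$. The existence of bad areas
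for the triangle \cite[Theorem 3]{MS} is the statement that $\mu=0$.

\begin{thm}\label{thm:bad}
Let $\Omega$ be admissible. Then $\mu=0$ if $\Omega$ has no facet or satisfies
(iii), and $\mu>0$ in all other cases.
\end{thm}

\subsection{The triangle}
The first two problems of \cite[\S 2.7]{MS} ask for a description of the limit set
of the triangle, and whether $S=\tilde S$. Our method answers both.

\begin{thm}\label{thm:triangle}
For the triangle, with stretches identified with slopes, $S=\tilde S=\Lambda$.
\end{thm}

\subsection{An example}
Finite limit sets can be arbitrarily large, and a limit shape, when it exists,
need not be balanced.

\begin{proposition}\label{prop:example}
Let $0\le\varepsilon\le1/4$ and $0<\delta\le1/4$. Let $\Omega$ be the quarter of
the unit disk, cut along the chord whose endpoints have polar angles
$\pi/4+\varepsilon\pm\delta$.
\begin{enumerate}
\item[(a)] For fixed $\delta$, the set $\tilde S$ is infinite if $\varepsilon=0$
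and finite if $\varepsilon>0$, and $\#\tilde S\to\infty$ as $\varepsilon\to0$.
\item[(b)] If $\delta=\varepsilon^{3/2}$ and $\varepsilon>0$ is small, then the
optimal stretches converge as $\alpha\to\infty$ to a stretch different from $\one$.
\end{enumerate}
\end{proposition}

\subsection{Open problems}
We leave the following questions open.
\begin{enumerate}
\item What replaces Theorem \ref{thm:main} if facets parallel to an axis are allowed?
\item Is there a geometric criterion for a finite $\tilde S$ to be a single point?
\item Does the counting function in Theorem \ref{thm:size} have an asymptotic
formula for every body satisfying (iii)?
\end{enumerate}

\subsection{Organization and Notation}
\S\ref{sec:tools} contains an asymptotic formula for $N_s(\alpha)$ and some
arithmetic lemmas. Theorem \ref{thm:size} is proved in \S\ref{sec:size}. The main
step is \S\ref{sec:lemmas}, which shows that different facets cannot cancel each
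other. Theorems \ref{thm:main} and \ref{thm:bad} follow in \S\ref{sec:main}, and
\S\ref{sec:triangle} treats the triangle.

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.
Constants may depend on $\Omega$. We put
$$
\psi(x)=\frac12-\{x\},\qquad e(x)=e^{2\pi ix},\qquad D(s)=\frac{s_1+\dots+s_n-n}{2},
$$
where $\{x\}=x-\lfloor x\rfloor$. Since $2D(s)=\sum_j(s_j-1-\log s_j)$ for a
stretch $s$, we have
\begin{equation}\label{eq:D}
D(s)\gtrsim\min\left(|s-\one|,|s-\one|^2\right),\qquad\text{and}\qquad
D(s)\lesssim|s-\one|^2\ \text{ for $s$ near $\one$}.
\end{equation}

\section{Some Useful Tools}\label{sec:tools}
From now on $\Omega$ is admissible.

\subsection{Facets}
Each facet $F$ lies in a hyperplane $a_F\cdot x=\kappa_F$ with $a_F\in\R_{>0}^n$
and $\gm{a_F}=1$. Let $V=\{z\in\R^n:z\cdot\one=0\}$, with the measure
$dz=dz_1\cdots dz_{n-1}$, and put
$$
Z_F=\left\{a_Fx-\frac{\kappa_F}{n}\one:\ x\in F\right\}\subset V,
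\qquad \rho_F=\operatorname{dist}(0,Z_F).
$$
The projection of $F$ along the $j$-th axis has measure $(a_F)_j|Z_F|$. Some
coordinate of $a_F$ is at least 1, so $|Z_F|$ is at most the area of $F$, and
$\sum_F|Z_F|<\infty$. Let $a^*=\gm{x^*}\one/x^*$. The maximality of $x^*$ gives
$a^*\cdot x\le n\gm{x^*}$ on $\Omega$, with equality at $x^*$.

\begin{lemma}\label{lem:geometry}
There is $c_0>0$ such that $|a_F-a^*|\lesssim\rho_F$ whenever $\rho_F\le c_0$. In
particular, at most one facet has $\rho_F=0$. A facet $F$ is centered if and only
if $Z_F=-Z_F$.
\end{lemma}

\begin{proof}
Let $\lambda=\kappa_F/n$ and $w=a^*/a_F$. By the inequality of arithmetic and
geometric means, $n\lambda\ge a_F\cdot x^*\ge n\gm{x^*}$. If $z\in Z_F$ corresponds
to $x\in F$, then
$$
n\lambda\ge n\gm{x^*}\ge a^*\cdot x=w\cdot(z+\lambda\one).
$$
Hence $2\gm{x^*}D(w)\le2\lambda D(w)\le|w-\one||z|$, and \eqref{eq:D} gives
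$\min(1,|w-\one|)\lesssim\rho_F$. This proves the first claim.

If $Z_F=-Z_F$, then $\rho_F=0$ and so $a_F=a^*$. If $F$ is centered, then $x^*$
lies in its relative interior and again $a_F=a^*$. In both cases
$Z_F=a^*(F-x^*)$, which proves the last claim.
\end{proof}

\subsection{An asymptotic formula}
We call a facet $F$ \emph{resonant} at the stretch $s$ if $a_Fs=p/\gm p$ for a
primitive $p\in\Z_{>0}^n$, and we then write $P_F=P_F(s)=\gm p\ge1$. For $t\in V$ let
$$
G_s(\alpha,t)=\sum_{F\text{ resonant at }s}\frac1{P_F}\int_{Z_F}
\psi\big(P_F(\kappa_F\alpha-t\cdot z)\big)\,dz.
$$
Every stretch can be written as $se^{t/\alpha}$ with $t\in V$, and we think of $t$
as a tilt. For the triangle and $t=0$, the following formula is contained in
\cite[Lemmas 4 and 5]{MS}.

\begin{proposition}\label{prop:asymptotic}
Fix a stretch $s$. If $\alpha\to\infty$ and $t/\alpha\to0$, then
$\sigma=se^{t/\alpha}$ satisfies
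$$
E_\sigma(\alpha)=G_s(\alpha,t)-D(s)+o(1).
$$
\end{proposition}

\begin{proof}
We work along a sequence of pairs $(\alpha,t)$ and suppress the index.

\emph{Step 1: replacing sums by integrals.} Let $\Omega'=\alpha\Omega/\sigma$. Let
$\lambda_j$ be the product of counting measure on $\Z_{>0}$ in the first $j$
coordinates and Lebesgue measure in the others. Then
$\lambda_0(\Omega')=|\Omega|\alpha^n$ and $\lambda_n(\Omega')=N_\sigma(\alpha)$.
Let $f_j$ be the concave function on $\Omega_j$ whose subgraph in the $j$-th
direction is $\Omega$. For $x\in\Omega_j$, define $\bar x$ by rounding each $x_l$
with $l<j$ up to a multiple of $\sigma_l/\alpha$. Put
$\phi_j(x)=\psi(\alpha f_j(\bar x)/\sigma_j)$ if $x,\bar x\in\Omega_j$, and
$\phi_j=0$ elsewhere. Since $\lfloor y\rfloor-y=\psi(y)-1/2$, integrating first in
the $j$-th coordinate gives
$$
\lambda_j(\Omega')-\lambda_{j-1}(\Omega')
=\alpha^{n-1}\sigma_j\int_{\{x\in\Omega_j:\,\bar x\in\Omega_j\}}\Big(\phi_j(x)-\frac12\Big)dx.
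$$
The measure of the domain of integration tends to 1. Summing over $j$,
\begin{equation}\label{eq:telescope}
E_\sigma(\alpha)=-D(s)+\sum_{j=1}^ns_j\int_{\Omega_j}\phi_j+o(1).
\end{equation}

\emph{Step 2: the parts that do not contribute.} Fix $j$. Let $v$ be one of the
coordinate vectors $\mathbf e_l$ with $l\ne j$ or, if $j<n$, the vector
$\sqrt2\,\mathbf e_n$. Translation by $h=\sigma v/\alpha$ commutes with the
rounding. Let $X$ be any measurable set of interior points of $\Omega_j$ at which
$f_j$ is differentiable and $\omega(x)=\nabla f_j(x)\cdot(sv)/s_j$ is irrational. We
claim that $\int_X\phi_j\to0$. For fixed $L$, continuity of translation in $L^1$ gives
$$
\int_X\phi_j=\int_X\frac1L\sum_{l=1}^L\phi_j(x+lh)\,dx+o(1).
$$
For fixed $x\in X$, differentiability gives
$\phi_j(x+lh)=\psi(y+l\omega(x)+o(1))$ with $y=\alpha f_j(\bar x)/\sigma_j$. The
averages of a continuous periodic function along an irrational rotation converge
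to its mean, uniformly in the starting point. Also, $\psi$ lies between two such
functions whose means are arbitrarily close to 0. Therefore
$$
\lim_{L\to\infty}\limsup_{\alpha\to\infty}\Big|\frac1L\sum_{l=1}^L\phi_j(x+lh)\Big|=0,
$$
and the claim follows from Fatou's lemma and bounded convergence.

If $\omega(x)$ is rational for all $v=\mathbf e_l$, then the normal of $\Omega$
above $x$, multiplied by $s$, is proportional to an integer vector. There are
countably many such normal directions, and each determines a face whose projection
is a null set unless the face is a resonant facet. If $j<n$, then on the
projection of a resonant facet $v=\sqrt2\,\mathbf e_n$ gives the irrational number
$\omega=-\sqrt2\,p_n/p_j$. So in \eqref{eq:telescope} we may discard all $j<n$, and
restrict the last integral to the projections $F'\subset\Omega_n$ of the resonant
facets. By dominated convergence it suffices to treat one of them. We drop the
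subscript $F$ and show that
\begin{equation}\label{eq:onefacet}
s_n\int_{F'}\phi_n=\frac1P\int_Z\psi\big(P(\kappa\alpha-t\cdot z)\big)dz+o(1).
\end{equation}

\emph{Step 3: a resonant facet.} Use the coordinates $y=(y',y_n)=\alpha x/\sigma$.
On the facet, $\Theta=p\cdot y$ is an affine function of $y'$, and the length
$\varepsilon$ of its gradient tends to 0 because $\sigma\to s$. The facet is a part
of the graph $y_n=(\Theta(y')-p'\cdot y')/p_n$. Tile $\R^{n-1}$ by the translates
of $(0,p_n]^{n-1}$ under $p_n\Z^{n-1}$. Among the $\asymp\alpha^{n-1}$ tiles meeting
the rescaled $F'$, discard the $O(\alpha^{n-2})$ that are not contained in it. Also
discard those on which $\lfloor\Theta\rfloor$ is not constant. Each of these meets
one of $O(1+\varepsilon\alpha)$ hyperplanes, so there are $o(\alpha^{n-1})$ of them.

If $m$ is a lattice point and $y'$ is any point of a remaining tile, then
$$
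\psi\Big(\frac{\Theta(m)-p'\cdot m}{p_n}\Big)
=\psi\Big(\frac{\Theta(y')-p'\cdot m}{p_n}\Big)+O(\varepsilon),
$$
since the two arguments have the same integer part. As $p$ is primitive,
$p'\cdot m$ takes each value modulo $p_n$ equally often in the tile. By the identity
$\sum_{l=0}^{q-1}\psi((x+l)/q)=\psi(x)$, valid for all real $x$, the mean of
$\phi_n$ over the tile is $\psi(\Theta(y'))/p_n+O(\varepsilon)$. We average this
over $y'$ and sum over the tiles. Since $dx=a_n\,dz$ on $F'$ and $s_na_n/p_n=1/P$,
$$
s_n\int_{F'}\phi_n=\frac1P\int_Z\psi(\Theta)\,dz+o(1).
$$

\emph{Step 4: the phase.} In terms of $z\in Z$,
$$
\Theta=P\alpha\,e^{-t/\alpha}\cdot\Big(z+\frac\kappa n\one\Big)
=P(\kappa\alpha-t\cdot z)+O(|t|^2/\alpha).
$$
Passing to subsequences, we have three cases. If $t=0$, the two phases agree. If
$t\ne0$ is bounded, they have the same integer part outside a set of measure
$O(|t|/\alpha)$, and \eqref{eq:onefacet} follows. If $|t|\to\infty$, both are
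affine functions on $V$ with gradients of length $\asymp|t|$, and both integrals tend to 0.
\end{proof}

\subsection{Optimal stretches}
Define the peak value of a stretch by
$$
\gamma(s)=\sum_{F\text{ resonant at }s}\frac{|Z_F|}{2P_F(s)}-D(s).
$$

\begin{lemma}\label{lem:optimal}
The optimal stretches lie in a fixed compact subset of $\R_{>0}^n$ for all large
$\alpha$. Every $s\in\tilde S$ satisfies $\gamma(s)\ge\mu\ge0$. If $\mu>0$, then
$\tilde S$ is finite.
\end{lemma}

\begin{proof}
Fix $j$, let $[0,L]$ be the range of $x_j$ on $\Omega$, and let $A(y)$ be the
measure of the section $x_j=y$. The function $A$ is nonincreasing and continuous,
and $A^{1/(n-1)}$ is concave by the Brunn--Minkowski inequality. So $A$ is
absolutely continuous. We have $A(0)=1$, and $A(L)=0$ by admissibility. If
$N_s(\alpha)>0$, then $h=s_j/\alpha\le L$. The number of positive lattice points in a
section of $\alpha\Omega/s$ is at most its measure, so
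$$
N_s(\alpha)\le\alpha^nh\sum_{1\le m\le L/h}A(mh)
=|\Omega|\alpha^n-\alpha^{n-1}s_j\int_0^L\{y/h\}\,|A'(y)|\,dy.
$$
The set of $y\in[0,L]$ with $\{y/h\}<\varepsilon$ has measure at most
$2\varepsilon L$. For a small $\varepsilon$ independent of $h$, the last integral is
therefore at least $\varepsilon/2$. Comparing with
$N_{\one}(\alpha)=|\Omega|\alpha^n+O(\alpha^{n-1})$ bounds every coordinate of an
optimal $s$ from above, and hence also from below.

Only countably many stretches have a resonant facet. For any other $s$,
Proposition \ref{prop:asymptotic} gives $E_s(\alpha)\to-D(s)$, and letting
$s\to\one$ shows that $\mu\ge0$. Applying the proposition to optimal stretches that
converge to $s\in\tilde S$, and using $\psi\le1/2$, gives $\gamma(s)\ge\mu$.

If $\mu>0$, choose a finite set $\mathcal F$ of facets with
$\sum_{F\notin\mathcal F}|Z_F|\le\mu$. Then $\gamma(s)\ge\mu$ forces some
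$F\in\mathcal F$ to be resonant at $s$ with
$P_F(s)\le\mu^{-1}\sum_{F'}|Z_{F'}|$. This leaves finitely many $s$.
\end{proof}

\subsection{Integer vectors near a given direction}
Fix $a\in\R_{>0}^n$ with $\gm a=1$. In this subsection constants depend only on
$a$ unless otherwise indicated. Let $K,Q,H$ be positive integers, where $Q$ is
large in terms of $K$ and $Q^{4/9}\le H\le Q^{1/2}$. Choose
$q\in\{Q+1,\dots,2Q\}$ and $h_1,\dots,h_n\in\{1,\dots,H\}$ uniformly and
independently, and define a random vector $p$ by
$$
p_j=1+K!\,(\lfloor a_jq\rfloor+h_j).
$$
Then $p=K!\,qa+O(K!\,H)$. By \eqref{eq:D}, the stretch $s=p/(\gm pa)$ satisfies
\begin{equation}\label{eq:tube}
\gm p\asymp K!\,Q,\qquad|p-\gm pa|\lesssim K!\,H,\qquad\gm pD(s)\lesssim K!\,H^2/Q.
\end{equation}
We call $p$ \emph{squarefree} if $p_1\cdots p_n$ is squarefree. Such a vector is
primitive. We write $\gcd(m)$ for the greatest common divisor of the coordinates of $m$.

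\begin{lemma}\label{lem:random}
\begin{enumerate}
\item[(a)] The probability that $p$ is not squarefree is $O(1/K)$.
\item[(b)] For every primitive $u\in\Z_{>0}^n$ we have
$\mathbb E\left[\gcd(up)\,1_{p\text{ squarefree}}\right]\lesssim\gm u$. If
$\gm u^n\le K$ and $p$ is squarefree, then $\gcd(up)=1$.
\item[(c)] Let $K$ be sufficiently large, let $0<\eta\le1$, and let
$H=\lfloor\eta\sqrt Q\rfloor$. For all $Q$ large in terms of $K$ and $\eta$, the
product $p_1\cdots p_n$ takes $\gtrsim QH^{n-1}$ distinct squarefree values.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $p_j$ is coprime to $K!$ and at most $Q^{10/9}$. Given $q$, the $p_j$ are
independent, and $d\mid p_j$ has probability at most $1/d+1/H$. Moreover,
$\lfloor a_1q\rfloor$ lies in an interval of length $O(Q)$ and takes each value with
probability $O(1/Q)$. Hence
\begin{equation}\label{eq:divisible}
\mathbb P\left(d_j\mid p_j\text{ for all }j\right)
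\lesssim\Big(\frac1{d_1}+\frac1Q\Big)\prod_{j\ge2}\Big(\frac1{d_j}+\frac1H\Big),
\end{equation}
and any other index may play the role of 1.

(a) If $p$ is not squarefree, then some prime $\ell>K$ divides one coordinate twice
or divides two coordinates. By \eqref{eq:divisible} this has probability
$$
\lesssim\sum_{K<\ell\le Q^{5/9}}\Big(\frac1{\ell^2}+\frac1Q\Big)
+\sum_{K<\ell\le Q^{10/9}}\Big(\frac1\ell+\frac1Q\Big)\Big(\frac1\ell+\frac1H\Big)
\lesssim\frac1K.
$$

(b) Let $p$ be squarefree, $g=\gcd(up)$ and $\nu=\gm u$. If a prime $\ell$ divides
$g$, pick $j$ with $\ell\nmid u_j$. Then $\ell\mid p_j$ and $\ell^2\nmid g$, and
$\ell$ divides $u_k$ for every $k\ne j$. Thus
$$
g=d_1\cdots d_n\quad\text{with}\quad d_j\mid p_j,\qquad\text{and}\qquad g^{n-1}\mid\nu^n.
$$
As $g$ is coprime to $K!$, it equals 1 if $\nu^n\le K$. In general, fix a possible
tuple $(d_j)$ and suppose that $d_1$ is its largest entry. Then $d_1\le\nu^2$ and
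$d_2\cdots d_n\le g^{(n-1)/n}\le\nu$. By \eqref{eq:divisible} and
$d_j\le Q^{10/9}$, the tuple contributes
$$
\lesssim\Big(1+\frac{d_1}Q\Big)\prod_{j\ge2}\Big(1+\frac{d_j}H\Big)
\lesssim d_1^{1/10}(d_2\cdots d_n)^{3/5}\le\nu^{4/5}
$$
to the expectation. By the divisor bound there are $O(\nu^{1/5})$ tuples.

(c) We use Chebyshev's device for producing large prime factors. By
\eqref{eq:tube} there is $Y=C_K\sqrt Q$ such that always $p_j<Y^2$ and
$|p_j-\gm pa_j|<Y/2$. Given $q$, the expectation of
$\sum_{\ell\le Y,\,\ell\mid p_j}\log\ell$, with $\ell$ prime, is at most
$$
\sum_{\ell\le Y}\Big(\frac1\ell+\frac1H\Big)\log\ell=\frac12\log Q+O_{K,\eta}(1).
$$
If $p_j$ is squarefree and has no prime factor above $Y$, then that sum equals
$\log p_j\ge\log Q-O(1)$. So this event has conditional probability at most $2/3$,
and with probability at least $3^{-n}$ it occurs for no $j$. By (a), with
probability at least $3^{-n}/2$ the vector $p$ is squarefree and each $p_j$ has a
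prime factor $\ell_j>Y$. Each vector has probability $O(1/(QH^{n-1}))$, so there
are $\gtrsim QH^{n-1}$ such vectors $p$.

Let $p'$ be any possible vector with the same product as such a $p$. The distinct
primes $\ell_1,\dots,\ell_n$ divide distinct coordinates of $p'$, since $p'_k<Y^2$.
Each $p'_k$ lies within $Y/2$ of $\gm pa_k$, so it is determined by which $\ell_j$
divides it. Hence there are at most $n!$ choices of $p'$.
\end{proof}

\subsection{Aligning radicals}
Every number $\gm p$ with $p\in\Z_{>0}^n$ can be written uniquely as $md^{1/n}$,
where $m,d\in\Z_{>0}$ and $d$ is not divisible by the $n$-th power of a prime. We call $d$
its \emph{class}. The following way of separating one class from the others is
that of \cite[Lemma 13]{MS}.

\begin{lemma}\label{lem:align}
Let $d$ be a class and $r_0\in\R$. There is a sequence $r_k\to\infty$ such that
$P(r_k-r_0)\in k!\,\Z$ for every $P$ of class $d$, and $\{Pr_k\}\to1$ for every $P$
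of any other class.
\end{lemma}

\begin{proof}
By a theorem of Besicovitch \cite{B}, the positive $n$-th roots of distinct classes
are linearly independent over $\mathbb Q$. Thus 1 and the numbers $k!(d'/d)^{1/n}$,
for classes $d'\le k$ other than $d$, are independent. By Kronecker's theorem
\cite[Theorem 442]{HW}, the positive multiples of the vector formed by these numbers
are dense modulo 1. So there is an integer $l\ge1$ for which $r_k=r_0+l\,k!\,d^{-1/n}$
satisfies $\{r_k(d')^{1/n}\}>1-1/k$ for all these $d'$.
\end{proof}

\section{Proof of Theorem \ref{thm:size}: one centered facet}\label{sec:size}
In this section $\Omega$ satisfies (iii), and we drop the subscript $F$. Thus
$Z=-Z$ and $\gamma(s)=|Z|/(2P(s))-D(s)$. The class of a stretch of finite height is
the class of $P(s)$.

\subsection{Tilting a centered facet does not help}
We pair $z$ with $-z$; for the triangle this is the idea of \cite[Lemma 12]{MS}.
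Let $P=P(s)<\infty$. Since $\psi$ is odd away from the integers,
\begin{equation}\label{eq:peak}
P\kappa\alpha\in\Z\quad\implies\quad G_s(\alpha,0)=\frac{|Z|}{2P}
\quad\text{and}\quad G_s(\alpha,t)=0\ \text{ for }t\ne0.
\end{equation}
For $u>0$ and $y\in\R$, the integer $\lfloor y-u\rfloor+\lfloor-y-u\rfloor$ is
negative, and so $\psi(y-u)+\psi(-y-u)\le2u$. Taking $u=1-\{P\kappa\alpha\}$ gives
\begin{equation}\label{eq:trough}
G_s(\alpha,t)\le|Z|\,(1-\{P\kappa\alpha\})\qquad\text{for all }t\in V.
\end{equation}

\begin{lemma}\label{lem:class}
If $\gamma(s)>0$, then $S$ contains a stretch $s'$ of the same class as $s$ with
$\gamma(s')\ge\gamma(s)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:align} to the class $d$ of $s$ with $r_0=0$, and let
$\alpha_k=r_k/\kappa$. By Lemma \ref{lem:optimal} we may pass to a subsequence along
which optimal stretches converge to some $s'$. Write them as
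$s'e^{t_k/\alpha_k}$. Comparing them with $s$, by Proposition \ref{prop:asymptotic}
and \eqref{eq:peak},
$$
\liminf_{k\to\infty}G_{s'}(\alpha_k,t_k)-D(s')\ge\gamma(s)>0.
$$
In particular $\gamma(s')\ge\gamma(s)$, so $s'$ has finite height. Its class is $d$
by \eqref{eq:trough}. Now \eqref{eq:peak} forces $t_k=0$ for all large $k$, so $s'$
itself is optimal at $\alpha_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}
\begin{proof}
Let $s\in\tilde S$ and $P=P(s)$. Lemma \ref{lem:optimal} gives $D(s)\le|Z|/(2P)$.
So either $s=\one$, or $P<\infty$ and $|s-\one|\lesssim P^{-1/2}$. There are finitely
many stretches of bounded height, so $\tilde S$ can accumulate only at $\one$. If
$P\le Q$, then the integer vector $p=Pas$ lies within $O(\sqrt Q)$ of the segment
from 0 to $Qa$. This proves the upper bound.

For the lower bound, fix $K$ as in Lemma \ref{lem:random}(c). Then fix $\eta$ so
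small that \eqref{eq:tube} gives $\gm pD(s)\le|Z|/4$. Distinct squarefree integers
are distinct classes. We thus obtain $\gtrsim Q^{(n+1)/2}$ classes, each containing a
stretch with $\gamma(s)\ge|Z|/(4\gm p)\gtrsim1/Q$. By Lemma \ref{lem:class} each of
them contains some $s'\in S$ with $\gamma(s')\gtrsim1/Q$, and hence with
$P(s')\lesssim Q$. Rescaling $Q$ by a constant gives the claim.

Let $n=2$. The map $s\mapsto a_1s_1/(a_2s_2)$ is bi-Lipschitz on compact sets of
stretches. It sends the elements of $\tilde S$ of height at most $Q$ to fractions
with denominator $O(Q)$. So $S$ contains $\gtrsim Q^{3/2}$ points at mutual
distance $\gtrsim Q^{-2}$. On the other hand, all but $O(Q^{3/2})$ points of
$\tilde S$ lie within $O(Q^{-1/2})$ of $\one$, so $O(Q^{3/2})$ balls of radius
$Q^{-2}$ cover $\tilde S$. Both sets therefore have dimension $3/4$.
\end{proof}

\section{Lemmas for the Proof of Theorems \ref{thm:main} and \ref{thm:bad}}\label{sec:lemmas}

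\subsection{Warming up}
Consider the tetrahedron with $s=\one$, at a scale where its facet lies just below
a lattice plane. A slight tilt lifts the part of the facet on one side of a line
through its centroid above this plane. For the hypotenuse of the triangle this
part would be one half. Here it can be $5/9$, and the surplus is of order
$\alpha^2$.

We need such a surplus at every scale and for every body with a facet that is not
centered. The difficulty is that several facets, possibly infinitely many, can be
resonant at once, and the gain on one can be lost on another. The last body in
Figure \ref{fig} has two facets with $Z_{F'}=-Z_F$, and at $s=\one$ they act together
like one centered facet. We will use stretches at which a chosen facet is favored
arithmetically over the others.

\subsection{A model for the gain}
Fix a facet $B$. Let $\mathcal F_B$ be the set of facets $F$ for which
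$a_F/a_B=u_F/\nu_F$, with $u_F\in\Z_{>0}^n$ primitive and $\nu_F=\gm{u_F}$.
Distinct facets have distinct normals, so $\nu_B=1$ and $\nu_F^n\ge2$ for $F\ne B$.
For a family of phases $\theta\in(\R/\Z)^{\mathcal F_B}$ define
$$
\Psi_\theta(t)=\sum_{F\in\mathcal F_B}\frac1{\nu_F}\int_{Z_F}\psi(\theta_F-\nu_F\,t\cdot z)\,dz
\qquad(t\in V).
$$
Up to a constant factor, this is the Fourier transform of
\begin{equation}\label{eq:Phi}
\Phi_\theta=\sum_{F\in\mathcal F_B}\ \sum_{k\in\Z\setminus\{0\}}
\frac{\operatorname{sgn}(k)\,e(k\theta_F)}{(|k|\nu_F)^n}\,1_{k\nu_FZ_F}.
\end{equation}

We first check that this series converges. Attach to the term $(F,k)$ the integer
vector $U=|k|u_F=\gm Ua_F/a_B$. The coefficient of the term has modulus
$\gm U^{-n}$, and each $U$ belongs to at most two terms. If the support of the term
meets the ball $|\xi|\le R$, then $\gm U\rho_F\le R$. Apart from finitely many terms
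this implies $\rho_F\le c_0$, and then Lemma \ref{lem:geometry} gives
\begin{equation}\label{eq:nearline}
\big|U-\gm Ua^*/a_B\big|\lesssim R\,|\one/a_B|.
\end{equation}
So a bounded number of these $U$ have $l\le\gm U<l+1$, for each $l\ge1$. Since
$\sum l^{-n}<\infty$, the coefficients of the terms that meet a given ball are
absolutely summable.

\subsection{A gain that is never positive must vanish}
The next proof uses the classical fact that a function of one sign is integrable
if its Fourier transform is bounded near the origin.

\begin{lemma}\label{lem:sign}
If $\Psi_\theta(t)\le0$ for all $t\ne0$, then $\Phi_\theta=0$ almost everywhere.
\end{lemma}

\begin{proof}
The series $\sum_{k\ne0}e(kx)/(2\pi ik)$ has bounded partial sums and converges to
$\psi(x)$ for $x\notin\Z$. Let $\varphi$ be a Schwartz function on $V$ whose
transform $\hat\varphi(\xi)=\int\varphi(t)e(-t\cdot\xi)dt$ has compact support.
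Integrating term by term and substituting $\xi=k\nu_Fz$ gives
\begin{equation}\label{eq:parseval}
2\pi i\int_V\Psi_\theta\,\varphi=\int_V\Phi_\theta\,\hat\varphi.
\end{equation}
Take such a $\varphi\ge0$ with $\varphi(0)=1$, and apply \eqref{eq:parseval} to
$\varphi(\varepsilon t)$. The right-hand side stays bounded as $\varepsilon\to0$,
because $\Phi_\theta$ is locally bounded. Fatou's lemma shows that
$\Psi_\theta\in L^1(V)$. By \eqref{eq:parseval} again, $\Phi_\theta$ agrees almost
everywhere with a continuous function that vanishes at infinity.

On almost every ray from the origin, the two functions agree almost everywhere.
On such a ray $\Phi_\theta$ is a locally absolutely summable combination of
indicators of intervals, so its distributional derivative is a purely atomic
measure. By continuity there are no atoms. Hence $\Phi_\theta$ is almost everywhere
constant on the ray, and the constant is 0.
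\end{proof}

\subsection{Facets cannot cancel each other}

\begin{lemma}\label{lem:nocancel}
Suppose that $\Omega$ has a facet but does not satisfy (iii). Then there is a facet
$B$ such that, for every $\theta$, the function $\Phi_\theta$ is nonzero on a set
of positive measure.
\end{lemma}

\begin{proof}
Write $F_0$ for the facet with $\rho_{F_0}=0$, if there is one. For a unit vector
$\omega\in V$, the line $\R\omega$ meets $Z_{F_0}$ in a segment
$[-b_-,b_+]\omega$ with $b_\pm\ge0$. If $F_0\in\mathcal F_B$, then on the ray
$\R_{>0}\,\omega$ the term $(F_0,k)$ is supported on the initial segment of length
$|k|\nu_{F_0}b_{\operatorname{sgn}k}$. We distinguish three cases. In the first two
we use that a function vanishing almost everywhere does so on almost every ray.

\emph{Case 1: $F_0$ is the only facet.} Take $B=F_0$. By Lemma \ref{lem:geometry},
$Z_B\ne-Z_B$, so some interior point of $Z_B$ lies outside $-Z_B$. Hence $b_+>b_-$
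for a nonempty open set of directions. On these rays $\Phi_\theta$ is a step
function with a jump of modulus 1, at distance $b_-$ if $b_->0$ and at distance
$b_+$ otherwise.

In the remaining cases some facet has $\rho_F>0$. Let $\rho$ be the infimum of the
positive values of $\rho_F$.

\emph{Case 2: $\rho>0$.} Choose $B$ with $0<\rho_B<2^{1/n}\rho$. The only terms
whose supports can meet the open ball of radius $2^{1/n}\rho$ are $(B,\pm1)$ and
$(F_0,k)$. Consider any ray through an interior point of $Z_B$ in this ball; the
directions of these rays form a nonempty open set. The ray misses $-Z_B$, since
$Z_B$ is convex and does not contain 0. Inside the ball $\Phi_\theta$ is a step
function on the ray. Suppose that it vanishes almost everywhere.

At the point $\xi$ where the ray enters $Z_B$, the term $(B,1)$ has a jump of
modulus 1. It must be cancelled by the terms $(F_0,k)$. At most one positive and one
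negative $k$ give a jump at $\xi$, and each has modulus
$(|k|\nu_{F_0})^{-n}\le1/2$. Cancellation therefore forces $\nu_{F_0}^n=2$, both
$k=1$ and $k=-1$ to jump at $\xi$, and $|e(\theta_{F_0})-e(-\theta_{F_0})|=2$. Thus
$\theta_{F_0}=\pm1/4$. But then, between 0 and $\xi$,
$$
\Phi_\theta=\frac12\sum_{k\ge1}\frac{e(k\theta_{F_0})-e(-k\theta_{F_0})}{k^n}
=\pm i\left(1-3^{-n}+5^{-n}-\cdots\right)\ne0,
$$
a contradiction.

\emph{Case 3: $\rho=0$.} Choose $B$ with $\rho_B>0$ very small. By Lemma
\ref{lem:geometry}, $a_B$ is close to $a^*$, so the constants below do not depend on
$B$. The set $X=\{\xi\in Z_B:|\xi|<2\rho_B\}$ has positive measure. On $X$ the term
$(B,1)$ has modulus 1, and the other terms $(B,k)$ vanish. If a term $(F,k)$ with
$F\ne B$ meets $X$, then $\rho_F\le\gm U\rho_F<2\rho_B$. Lemma \ref{lem:geometry} gives
$$
\big|U-\gm U\one\big|=\gm U\,|a_F/a_B-\one|\lesssim\gm U\rho_B.
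$$
The left-hand side is at least $1/2$, since two coordinates of the integer vector
$U$ differ. So $\gm U\gtrsim1/\rho_B$. By \eqref{eq:nearline} with $R=1$, only $O(1)$
of these vectors have $l\le\gm U<l+1$. Their total contribution is therefore
$$
\lesssim\sum_{l\gtrsim1/\rho_B}l^{-n}\lesssim\rho_B^{\,n-1}.
$$
If $\rho_B$ is small enough, then $|\Phi_\theta|\ge1/2$ on $X$ for every $\theta$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bad}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:bad}}
\begin{proof}
If $\Omega$ has no facet, then $G_s=0$ for all $s$, and $\mu=0$ by Proposition
\ref{prop:asymptotic} and Lemma \ref{lem:optimal}. If $\Omega$ satisfies (iii), take
$r_k$ from Lemma \ref{lem:align} with $d=1$ and $r_0=0$, and let
$\alpha_k=(r_k-1/k)/\kappa$. Then $\{P\kappa\alpha_k\}\to1$ for every finite height
$P$. Along a subsequence on which optimal stretches converge, Proposition
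\ref{prop:asymptotic} and \eqref{eq:trough} give $\max_sE_s(\alpha_k)\le o(1)$. So $\mu=0$.

In all other cases let $B$ be the facet of Lemma \ref{lem:nocancel}. By Lemma
\ref{lem:sign}, for each $\theta$ there is $t\ne0$ with $\Psi_\theta(t)>0$. For
fixed $t\ne0$, the function $\theta\mapsto\Psi_\theta(t)$ is a uniformly convergent
sum of continuous functions on the compact space $(\R/\Z)^{\mathcal F_B}$. Hence
there are a finite set $T\subset V$ and $c>0$ such that
\begin{equation}\label{eq:uniform}
\max_{t\in T}\Psi_\theta(t)\ge3c\qquad\text{for all }\theta.
\end{equation}

We now find one stretch $s$ at which the true gain is close to the model. Apply
Lemma \ref{lem:random} with $a=a_B$ and $H=\lceil Q^{4/9}\rceil$, and write
$g_F=\gcd(u_Fp)$ for $F\in\mathcal F_B$. By part (b),
$$
\mathbb E\Big[1_{p\text{ squarefree}}\sum_{F:\,g_F>1}\frac{g_F}{\nu_F}|Z_F|\Big]
\lesssim\sum_{F:\,\nu_F^n>K}|Z_F|,
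$$
which tends to 0 as $K\to\infty$. Choose first $K$ and then $Q$ large. By part (a)
and \eqref{eq:tube}, there is a squarefree $p$ such that $P=\gm p$ and
$s=p/(Pa_B)$ satisfy
\begin{equation}\label{eq:choice}
\sum_{F:\,g_F>1}\frac{g_F}{\nu_F}|Z_F|\le c\qquad\text{and}\qquad PD(s)\le c.
\end{equation}
The facets resonant at $s$ are exactly those of $\mathcal F_B$, and
$P_F=\nu_FP/g_F$. With $\theta_F=P_F\kappa_F\alpha$ we have
$$
P\,G_s(\alpha,t/P)=\sum_{F\in\mathcal F_B}\frac{g_F}{\nu_F}\int_{Z_F}
\psi\Big(\theta_F-\frac{\nu_F}{g_F}\,t\cdot z\Big)dz.
$$
The terms with $g_F=1$ are the corresponding terms of $\Psi_\theta(t)$. Any other
term differs from its counterpart by at most $g_F|Z_F|/\nu_F$. By
\eqref{eq:uniform} and \eqref{eq:choice}, for every $\alpha$ there is thus $t\in T$
with $G_s(\alpha,t/P)-D(s)\ge c/P$. Proposition \ref{prop:asymptotic} gives $\mu\ge c/P>0$.
\end{proof}

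\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Theorem \ref{thm:size} shows that (iii) implies (i), and (i) implies (ii) because
$S\subset\tilde S$. Suppose that (iii) fails. If there is no facet, then
$\gamma=-D$ and Lemma \ref{lem:optimal} gives $\tilde S=\{\one\}$. Otherwise $\mu>0$
by Theorem \ref{thm:bad}, and $\tilde S$ is finite by the same lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}
\begin{proof}
There is one facet. Its normal satisfies $|a-\one|\asymp\varepsilon$. In the
coordinate $z_1$, the set $Z$ is the interval of length
$\sqrt{2\cos2\varepsilon}\,\sin\delta$ with midpoint
$-\cos\delta\,\sin2\varepsilon/\sqrt{2\cos2\varepsilon}$.

(a) The facet is centered exactly when $\varepsilon=0$, so only the last assertion
needs proof. The set $Z\cap(-Z)$ is symmetric. Hence \eqref{eq:trough} holds with
$|Z\setminus(-Z)|=O(\varepsilon)$ added to its right-hand side. The proof of Lemma
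\ref{lem:class}, without its last sentence, then shows that $\tilde S$ meets every
class that contains a stretch with $\gamma(s)>|Z\setminus(-Z)|$. For fixed $p$, the
number $\gamma(p/(\gm pa))$ is continuous in $\varepsilon$. At $\varepsilon=0$ it is
positive for primitive vectors $p$ of infinitely many classes, by the proof of
Theorem \ref{thm:size}. So $\#\tilde S\to\infty$.

(b) The stretch $s=\one/a\ne\one$ has height 1, and
$D(s)\lesssim\varepsilon^2\lesssim\sqrt\varepsilon\,|Z|$. The interval $Z$ has length
$\asymp\varepsilon^{3/2}$ and lies at distance $\asymp\varepsilon$ from 0. Given
$\alpha$, choose $t$ so that $-t\cdot z=\{-\kappa\alpha\}$ at the endpoint of $Z$
nearest to 0. Then $|t|\lesssim1/\varepsilon$, and
$\{\kappa\alpha-t\cdot z\}\lesssim\sqrt\varepsilon$ on all of $Z$. Proposition
\ref{prop:asymptotic} gives $\mu\ge|Z|(1/2-O(\sqrt\varepsilon))$. Every other stretch
has height at least $\sqrt2$, and so has peak value at most $|Z|/(2\sqrt2)<\mu$. By
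Lemma \ref{lem:optimal} the optimal stretches converge to $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:triangle}: the limit set of the triangle}\label{sec:triangle}
For the triangle, $a=\one$, $\kappa=1$ and $Z=\{|z_1|\le1/2\}$. A reduced slope
$p/q$ has height $P=\sqrt{pq}$, and
$$
\gamma(p/q)=1-\frac{p+q-1}{2P},\qquad
G_{p/q}(\alpha,t)=\frac1P\,I(P\alpha,P|t_1|),
$$
where $I(x,y)$ is the mean of $\psi$ over $[x-y,x+y]$ and $I(x,0)=\psi(x)$. In
particular, $\Lambda$ is the set of slopes with $\gamma>0$. The idea is that each
$p/q\in\Lambda$ reaches its peak at the small scale $\alpha_0=(p+q-1)/P<2$, and that
no slope of its class does better at large scales that imitate $\alpha_0$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:half}
For $u>0$ and $y\ge0$ we have $I(-u,y)\le u/2$. If $I(-u,y_k)\to u/2$, then $u=1$
and $y_k=0$ for all large $k$.
\end{lemma}

\begin{proof}
We have $\psi(-u)=u-1/2$ for $u\le1$, and $\psi(-u)\le1/2$ always. So
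$I(-u,0)\le u/2$, with equality only for $u=1$. For $y>0$, oddness gives
$$
\frac u2-I(-u,y)=\frac1{2y}\int_{|u-y|}^{u+y}\Big(\psi(x)+\frac x2\Big)dx.
$$
The integrand is positive on $(0,\infty)$, so this is a positive continuous
function of $y$. It tends to $u/2$ as $y\to\infty$. As $y\to0$ it tends to $u/2$ if
$u\in\Z$, and to $\psi(u)+u/2$ otherwise. Hence it is bounded away from 0.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $p/q$ be reduced and $T=\lfloor P\alpha\rfloor$. Then
$$
\Big|N_{p/q}(\alpha)-\frac{T(T+1-p-q)}{2pq}\Big|\le pq,
$$
and the left-hand side is 0 if $T\equiv p+q-1\pmod{pq}$. In particular, with an absolute constant,
\begin{equation}\label{eq:rational}
N_{p/q}(\alpha)=\frac{\alpha^2}2-\frac{p+q-1+2\{P\alpha\}}{2P}\,\alpha+O(pq).
\end{equation}
\end{lemma}

\begin{proof}
Let $C(T)$ be the number of $m\in\Z_{>0}^2$ with $pm_1+qm_2\le T$, so that
$N_{p/q}(\alpha)=C(T)$. For $l\ge1$, the solutions of $pm_1+qm_2=l$ correspond to
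the integers $0<m_1<l/p$ in one residue class modulo $q$. So $l+pq$ has exactly one
more representation than $l$. Since $C(pq)=(p-1)(q-1)/2$,
$$
C(T+pq)-C(T)=T+(p-1)(q-1)/2\qquad(T\ge0).
$$
The polynomial in the statement satisfies the same relation, so the difference is
periodic modulo $pq$. Both terms have modulus at most $pq/2$ for $0\le T\le pq$,
and both vanish at $T=p+q-1$.
\end{proof}

\begin{lemma}\label{lem:lower}
For all large $\alpha$ we have $\max_\beta N_\beta(\alpha)-\alpha^2/2+\alpha\gtrsim\alpha^{3/4}$.
\end{lemma}

\begin{proof}
Van der Corput's fourth derivative test \cite[Theorem 5.13]{T} states that if $f$ is
real and $|f^{(4)}|\asymp\lambda$ on $[X,2X]$, then
$$
\Big|\sum_{X<q\le2X}e(f(q))\Big|\lesssim X\lambda^{1/14}+X^{3/4}\lambda^{-1/14}.
$$
Take $X=\alpha^{1/4}$ and $f(x)=h\alpha\sqrt{x(x+1)}$ with a fixed integer $h\ge1$.
Then $|f^{(4)}|\asymp h\alpha X^{-5}=h/X$, and the sum is $o(X)$. By Weyl's criterion,
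for large $\alpha$ there is an integer $q\in(X,2X]$ with
$\{\alpha\sqrt{q(q+1)}\}\le1/4$. For $p=q+1$ we have $p+q-2P\le1/4$, so
\eqref{eq:rational} gives $N_{p/q}(\alpha)\ge\alpha^2/2-\alpha+\alpha/(8P)-O(\sqrt\alpha)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:triangle}}
\begin{proof}
We first show that $\Lambda\subset S$. Let $p/q\in\Lambda$ and
$\alpha_0=(p+q-1)/P$, so that $\gamma(p/q)=1-\alpha_0/2>0$. Let $\alpha_k$ be the
sequence of Lemma \ref{lem:align} for the class of $P$ and $r_0=\alpha_0$. Then
$P\alpha_k\in\Z$. Pass to a subsequence along which optimal stretches
$s'e^{t_k/\alpha_k}$ converge to $s'$. As in Lemma \ref{lem:class},
\begin{equation}\label{eq:compete}
\liminf_{k\to\infty}G_{s'}(\alpha_k,t_k)-D(s')\ge1-\frac{\alpha_0}2,
\end{equation}
and $s'$ corresponds to a reduced slope $p'/q'$ whose height $P'$ has the same class
as $P$. Put $u=p'+q'-P'\alpha_0$. Then $u>0$ because $\alpha_0<2$, and
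$P'\alpha_k\equiv P'\alpha_0\equiv-u\pmod1$. Hence
$$
G_{s'}(\alpha_k,t_k)-D(s')=1-\frac{\alpha_0}2-\frac1{P'}\Big(\frac u2-I(-u,y_k)\Big),
\qquad y_k=P'|(t_k)_1|.
$$
By \eqref{eq:compete} and Lemma \ref{lem:half}, $u=1$ and $t_k=0$ for large $k$. So
$p'/q'$ is optimal at $\alpha_k$, and $P'\alpha_0=p'+q'-1$. Since
$P'(\alpha_k-\alpha_0)\in k!\,\Z$, the exact case of Lemma \ref{lem:exact} applies
to $p'/q'$ for large $k$. It applies to $p/q$ for the same reason, and gives
$$
N_{p'/q'}(\alpha_k)=\frac{\alpha_k(\alpha_k-\alpha_0)}2=N_{p/q}(\alpha_k).
$$
Thus $p/q$ is optimal at $\alpha_k$ as well, and $p/q\in S$.

It remains to show that $\tilde S\subset\Lambda$. Let $s\in\tilde S$. Then
$\gamma(s)\ge0$, so $s$ corresponds to a reduced slope $p/q$. We must exclude
$\gamma(s)=0$, that is, $p+q-1=2P$. In that case let $se^{t_k/\alpha_k}\to s$ be
optimal stretches with $\alpha_k\to\infty$, and put $y_k=P|(t_k)_1|$. Since $\mu\ge0$
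and $D(s)=1/(2P)$, Proposition \ref{prop:asymptotic} shows that the mean of $\{x\}$
over $[P\alpha_k-y_k,P\alpha_k+y_k]$ tends to 0. This forces $y_k\to0$ and then, by
looking at the left half of the interval, $\{P\alpha_k\}\to0$. For large $k$, every
lattice point $m$ of the optimal triangle therefore satisfies
$$
pm_1+qm_2\le P\alpha_k\,e^{y_k/(P\alpha_k)}=P\alpha_k+o(1)<\lfloor P\alpha_k\rfloor+1,
$$
and so it also lies in the triangle of slope $p/q$. By \eqref{eq:rational},
$$
\max_\beta N_\beta(\alpha_k)\le N_{p/q}(\alpha_k)\le\frac{\alpha_k^2}2-\alpha_k+O(pq),
$$
which contradicts Lemma \ref{lem:lower}.
\end{proof}

\end{document}
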